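\documentclass[reqno,10pt,centertags]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\bbN}{{\mathbb{N}}}
\newcommand{\bbR}{{\mathbb{R}}}
\newcommand{\bbZ}{{\mathbb{Z}}}
\newcommand{\bbC}{{\mathbb{C}}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\Om}{\Omega}
\newcommand{\ol}{\overline}
\newcommand{\dbar}{\bar\partial}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ind}{ind}

\allowdisplaybreaks \numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{definition}
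\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[A Trace Formula for the Krein Laplacian]{A Trace Formula for the Krein Laplacian and Isoperimetric Inequalities for the Whole Spectrum of a Clamped Plate}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove an exact formula for the regularized sum of the reciprocals of the nonzero eigenvalues $\Lambda_k$ of the Krein--von Neumann Laplacian, that is, of the buckling eigenvalues, on an arbitrary bounded open set $\Omega\subset\mathbb{R}^2$. It implies
\[
\sum_{k=1}^\infty\bigg(\frac1k-\frac{4\pi}{|\Omega|\Lambda_k}\bigg)\geq\frac72-\gamma,
\]
where $\gamma$ is Euler's constant, with equality if and only if $\Omega$ is a disk.

For every $m\geq2$ we also prove that the Dirichlet eigenvalues $\Gamma_{m,k}$ of $(-\Delta)^m$ satisfy
\[
\sum_{k=1}^\infty\frac1{\Gamma_{m,k}}\leq\frac{1}{((m-1)!)^2(m-1)(2m-1)}\bigg(\frac{|\Omega|}{4\pi}\bigg)^m,
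\]
again with equality precisely for disks. The case $m=2$ is the vibrating clamped plate. As a consequence, the planar Faber--Krahn inequality for $(-\Delta)^m$ holds up to a factor $1-O(1/m)$.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

Let $\Om\subset\bbR^2\cong\bbC$ be nonempty, bounded, and open. Nothing is assumed about its boundary or its topology. Let $S$ be the closure of $-\Delta|_{C_0^\infty(\Om)}$ in $L^2(\Om)$. We write $\lambda_1\leq\lambda_2\leq\cdots$ for the eigenvalues of its Friedrichs extension $S_F$, and $\Lambda_1\leq\Lambda_2\leq\cdots$ for the nonzero eigenvalues of its Krein--von Neumann extension $S_K$, repeated according to multiplicity. By a theorem of Ashbaugh, Gesztesy, Mitrea, Shterenberg, and Teschl \cite{AGMST10}, which extends an observation of Grubb \cite{Gr83}, the $\Lambda_k$ are the eigenvalues of the buckling problem
\begin{equation}\label{1.1}
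(-\Delta)^2u=\Lambda(-\Delta)u,\quad u\in H_0^2(\Om).
\end{equation}
Alongside \eqref{1.1} we consider the eigenvalues $\Gamma_{m,1}\leq\Gamma_{m,2}\leq\cdots$ of
\begin{equation}\label{1.2}
(-\Delta)^mu=\Gamma u,\quad u\in H_0^m(\Om),\quad m\geq2.
\end{equation}
For $m=2$ these are the eigenvalues of $S^*S$, the operator of the vibrating clamped plate.

Among sets of given area, the disk minimizes $\Gamma_{2,1}$, as shown by Nadirashvili \cite{Na95} (see also \cite{AB95}, \cite{BL26}). That it also minimizes $\Lambda_1$ was conjectured by P\'olya and Szeg\H{o} \cite{PS51} and recently proved by Tang and Zhang \cite{TZ26} and by Dai, Sun, and Zhang \cite{DSZ26}. For the membrane one knows much more: Luttinger \cite{Lu73} showed that the disk also maximizes quantities which involve the {\it whole} spectrum, such as $\sum_k\lambda_k^{-p}$, $p>1$. His argument rests on the positivity of the heat kernel, which has no counterpart for \eqref{1.1} or \eqref{1.2}. We know of no earlier sharp isoperimetric inequality for the whole spectrum of these problems, and for $m\geq3$ even the planar Faber--Krahn inequality appears to be open. In this paper we prove such inequalities for the sums of reciprocal eigenvalues, in every order.

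The first step is an exact trace formula for the pair $S_F$, $S_K$ (Theorem \ref{t3.3}),
\begin{equation}\label{1.3}
\sum_{k=1}^\infty\bigg(\frac1{\lambda_k}-\frac1{\Lambda_k}\bigg)=\frac{3|\Om|}{8\pi}+b_1(\Om),\quad
b_1(\Om)=4\sum_{i,j}\bigg|\int_\Om e_j\,\partial e_i\,d^2z\bigg|^2.
\end{equation}
Here $\partial=\partial/\partial z$, and $\{e_j\}$ is an orthonormal basis, with respect to the Dirichlet integral, of the space of all $u\in H_0^1(\Om)$ for which $\Delta u$ is antiholomorphic. The term $b_1$ vanishes for a disk.

Next, let $r_\Om$ denote the harmonic radius of $\Om$ (cf.\ \eqref{2.7}), let $B$ be a disk with $|B|=|\Om|$, and put
\begin{equation}\label{1.4}
\delta(\Om)=\frac1{2\pi}\bigg(\int_B\ln r_B\,d^2z-\int_\Om\ln r_\Om\,d^2z\bigg).
\end{equation}
One has $\delta(\Om)\in[0,\infty]$. Our principal result on the Krein Laplacian (Theorem \ref{t3.5}) states that
\begin{equation}\label{1.5}
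\sum_{k=1}^\infty\bigg(\frac{|\Om|}{4\pi k}-\frac1{\Lambda_k}\bigg)=\bigg(\frac72-\gamma\bigg)\frac{|\Om|}{4\pi}+\delta(\Om)+b_1(\Om)\geq\bigg(\frac72-\gamma\bigg)\frac{|\Om|}{4\pi},
\end{equation}
with equality if and only if $\Om$ is a disk. Thus the disk is the unique maximizer of the regularized trace of the buckling problem operator. The same holds for each of the problems $(-\Delta)^{s+1}u=\Lambda(-\Delta)^su$, $u\in H_0^{s+1}(\Om)$, $s\in\bbN$.

Our principal result on \eqref{1.2} (Theorem \ref{t4.1}) is the sharp pointwise bound
\begin{equation}\label{1.6}
G_{m,\Om}(a,a)\leq\frac{r_\Om(a)^{2m-2}}{4^m\pi((m-1)!)^2(m-1)},\quad a\in\Om,\;m\geq2,
\end{equation}
for the polyharmonic Green's function, together with its consequence
\begin{equation}\label{1.7}
\sum_{k=1}^\infty\frac1{\Gamma_{m,k}(\Om)}\leq\sum_{k=1}^\infty\frac1{\Gamma_{m,k}(B)}=\frac{(|\Om|/4\pi)^m}{((m-1)!)^2(m-1)(2m-1)}.
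\end{equation}
Equality in \eqref{1.7} again characterizes the disk. For large $m$ the first term dominates the sum for $B$, and one obtains an asymptotically sharp Faber--Krahn inequality (Corollary \ref{c4.2}),
\begin{equation}\label{1.8}
\Gamma_{m,1}(\Om)>\bigg(1-\frac1{m^2}\bigg)\frac{2m-1}{2m+1}\,\Gamma_{m,1}(B).
\end{equation}

In both proofs we write the energy of $u\in H_0^m(\Om)$ as $4^m\|\dbar^mu\|^2$ and use complex analysis to reduce the problem to one about $r_\Om$, to which Luttinger's argument applies. For \eqref{1.3} the tool is the trace theory of hyponormal operators, applied in spaces of polyanalytic functions. For \eqref{1.6} it is the higher-order Suita inequality of B{\l}ocki and Zwonek. No eigenfunction of a plate is ever rearranged.

Formulas \eqref{1.5} and \eqref{1.3} contain summed versions of P\'olya's and Payne's conjectures for the buckling problem. We do not prove these conjectures for individual eigenvalues, nor do we remove the factor in \eqref{1.8}; see Remarks \ref{r3.7} and \ref{r4.3}.

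\section{Buckling Problem Operators and the Harmonic Radius}\label{s2}

This section fixes the notation and collects the material needed later. Hilbert spaces are complex and separable, and scalar products are linear in the second argument. The eigenvalues of a compact operator $T\geq0$ are listed as $\mu_1(T)\geq\mu_2(T)\geq\cdots$. Traces of nonnegative operators and Hilbert--Schmidt norms $\|\cdot\|_{\cB_2}$ are allowed to be infinite. A series denotes the limit of its partial sums in $[-\infty,\infty]$. We write $\partial=(\partial_x-i\partial_y)/2$ and $\dbar=(\partial_x+i\partial_y)/2$, and we recall that
\begin{equation}\label{2.1}
\cE_q(z)=\frac{\bar z^{\,q-1}}{\pi(q-1)!\,z}\quad\text{satisfies}\quad\dbar^q\cE_q=\delta_0,\quad q\in\bbN.
\end{equation}

\begin{hypothesis}\label{h2.1}
Let $\Om\subset\bbC$ be nonempty, bounded, and open. Let $B$ be the open disk with center $0$ and radius $R=(|\Om|/\pi)^{1/2}$, and put $\rho=|\Om|/(4\pi)=R^2/4$.
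\end{hypothesis}

Functions on $\Om$ are extended by zero. For $s\in\bbN_0$, let $\cW_s$ be the space $H_0^s(\Om)$ with scalar product
\begin{equation}\label{2.2}
(u,v)_s=\int_{\bbR^2}|\xi|^{2s}\,\ol{\widehat u(\xi)}\,\widehat v(\xi)\,d^2\xi=4^s\big(\dbar^su,\dbar^sv\big)_{L^2(\Om)},
\end{equation}
where the Fourier transform is unitary. In particular, $\cW_0=L^2(\Om)$. The embedding $\iota_s:\cW_{s+1}\hookrightarrow\cW_s$ is compact, and we introduce the compact, injective, nonnegative operator
\begin{equation}\label{2.3}
T_s=\iota_s^*\iota_s\ \text{ in }\cW_{s+1},\quad\mu_k(T_s)=1/\Lambda_{s,k},\quad k\in\bbN.
\end{equation}
The numbers $\Lambda_{s,k}=\Lambda_{s,k}(\Om)$ are the eigenvalues of
\begin{equation}\label{2.4}
(-\Delta)^{s+1}u=\Lambda(-\Delta)^su,\quad u\in H_0^{s+1}(\Om).
\end{equation}
Hence $\Lambda_{0,k}=\lambda_k$. The operator $T_1$ is the buckling problem operator of \cite{AGMST10}. By \cite[Theorem 3.4]{AGMST10} it is unitarily equivalent to the inverse of the part of $S_K$ in $[\ker(S_K)]^\perp$, and so $\Lambda_{1,k}=\Lambda_k$.

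We begin with an elementary fact about compressions.

\begin{lemma}\label{l2.2}
Let $T\geq0$ be compact and injective in a Hilbert space $\cH$, and let $Q$ be the orthogonal projection onto a closed, infinite-dimensional subspace $\cL$. Put $P=I-Q$ and $T_\cL=QT|_\cL$. Then $\mu_k(T_\cL)\leq\mu_k(T)$ for all $k$, and
\begin{equation}\label{2.5}
\sum_{k=1}^\infty\big[\mu_k(T)-\mu_k(T_\cL)\big]=\tr(PTP).
\end{equation}
In particular, the sum is strictly positive if $\cL\neq\cH$.
\end{lemma}

\begin{proof}
Put $X=T^{1/2}QT^{1/2}$ and $Y=T^{1/2}PT^{1/2}\geq0$. Then $T=X+Y$, $\mu_k(X)=\mu_k(T_\cL)>0$, and $\tr(Y)=\tr(PTP)$. Hence the terms in \eqref{2.5} are nonnegative.

We use Ky Fan's maximum principle twice. If $u_k$ are orthonormal eigenvectors of $T$ belonging to $\mu_k(T)$, then
\[
\sum_{k\leq K}\mu_k(T)=\sum_{k\leq K}(u_k,Xu_k)+\sum_{k\leq K}(u_k,Yu_k)\leq\sum_{k\leq K}\mu_k(X)+\tr(Y).
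\]
Conversely, let $f_k$ be orthonormal eigenvectors of $X$ belonging to $\mu_k(X)$, and let $g_1,\dots,g_J$ be members of an orthonormal basis of $\ker(X)$. Then
\[
\sum_{k\leq K+J}\big[\mu_k(T)-\mu_k(X)\big]\geq\sum_{k\leq K}(f_k,Yf_k)+\sum_{j\leq J}(g_j,Yg_j)-J\mu_{K+1}(X).
\]
Letting $K\to\infty$, and then exhausting the basis of $\ker(X)$, proves \eqref{2.5}.
\end{proof}

The following consequence will settle the cases of equality.

\begin{lemma}\label{l2.3}
Let $\Om$ be a nonempty open proper subset of an open disk $D$. Then, for $s\geq1$ and $m\geq2$,
\begin{equation}\label{2.6}
\sum_{k=1}^\infty\bigg(\frac1{\Lambda_{s,k}(D)}-\frac1{\Lambda_{s,k}(\Om)}\bigg)>0,\quad
\sum_{k=1}^\infty\bigg(\frac1{\Gamma_{m,k}(D)}-\frac1{\Gamma_{m,k}(\Om)}\bigg)>0.
\end{equation}
\end{lemma}

\begin{proof}
Let $a\in D\backslash\Om$ and $q\geq2$. Evaluation at $a$ is a nonzero continuous functional on $H_0^q(D)$ which vanishes on $H_0^q(\Om)$. Thus $H_0^q(\Om)$ is a proper closed subspace of $H_0^q(D)$. Now apply Lemma \ref{l2.2} to the operator in $H_0^{s+1}(D)$ defined by the form $(\cdot,\cdot)_s$, and to the operator in $H_0^m(D)$ defined by the form $(\cdot,\cdot)_0$.
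\end{proof}

A bounded operator $Z$ is {\it hyponormal} if $[Z^*,Z]=Z^*Z-ZZ^*\geq0$. It is {\it rationally $q$-cyclic} if there are vectors $f_1,\dots,f_q$ such that the vectors $\varphi(Z)f_j$, with $\varphi$ rational and free of poles on $\sigma(Z)$, span a dense subspace. Part $(i)$ of the next theorem is due to Berger and Shaw \cite{BS73}. Part $(ii)$ comes from the theory of the principal function of Pincus, Helton--Howe \cite{HH73}, and Carey--Pincus \cite{CP77}. Both parts are treated in \cite{MP89}.

\begin{theorem}\label{t2.4}
Let $Z$ be hyponormal.\\
$(i)$ If $Z$ is rationally $q$-cyclic, then $\pi\tr([Z^*,Z])\leq q\,|\sigma(Z)|$.\\
$(ii)$ If $\tr([Z^*,Z])<\infty$, there is an integrable function $g\geq0$ on $\bbC$ such that $\pi\tr([Z^*,Z])=\int_\bbC g\,d^2\zeta$, and $g(\zeta)=-\ind(Z-\zeta I)$ for almost every $\zeta$ for which $Z-\zeta I$ is Fredholm.
\end{theorem}

Next, let $g_\Om$ be the Green's function of $S_F$. The {\it harmonic radius} $r_\Om:\Om\to(0,\infty)$ is the continuous function defined by
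\begin{equation}\label{2.7}
g_\Om(a,z)=\frac1{2\pi}\ln\frac{r_\Om(a)}{|z-a|}+o(1)\ \text{ as }z\to a
\end{equation}
(cf.\ \cite{BF96}). Its value at $a$ depends only on the component of $\Om$ containing $a$, and
\begin{equation}\label{2.8}
r_B(a)=\big(R^2-|a|^2\big)/R.
\end{equation}
For $p=0$ the following result is Suita's conjecture, proved by B{\l}ocki \cite{Bl13}. The general case is due to B{\l}ocki and Zwonek \cite{BZ18}.

\begin{theorem}\label{t2.5}
Assume Hypothesis \ref{h2.1}, and let $a\in\Om$ and $p\in\bbN_0$. Then there is a holomorphic function $f$ on $\Om$ with $f(z)=(z-a)^p+O\big(|z-a|^{p+1}\big)$ as $z\to a$, and
\begin{equation}\label{2.9}
\int_\Om|f|^2\,d^2z\leq\frac\pi{p+1}\,r_\Om(a)^{2p+2}.
\end{equation}
\end{theorem}

In \cite{BZ18} this is stated for domains, in the equivalent form $K_\Om^{(p)}(a)\geq\pi^{-1}p!\,(p+1)!\,r_\Om(a)^{-2p-2}$. There $K_\Om^{(p)}(a)$ is the maximum of $|f^{(p)}(a)|^2$ over holomorphic $f$ of unit $L^2$-norm that vanish to order at least $p$ at $a$. If $\Om$ is disconnected, one puts $f=0$ on the components not containing $a$.

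We close this section with the facts about the membrane that we need.

\begin{lemma}\label{l2.6}
Assume Hypothesis \ref{h2.1} and define $\delta(\Om)$ by \eqref{1.4}.\\
$(i)$ One has $\delta(\Om)\in[0,\infty]$. If $\delta(\Om)=0$, then $\Om$ is contained in a translate of $B$.\\
$(ii)$ For $\alpha>0$ one has $\int_\Om r_\Om^\alpha\,d^2z\leq\int_Br_B^\alpha\,d^2z$, and equality implies $\delta(\Om)=0$.\\
$(iii)$ With $\gamma$ denoting Euler's constant,
\begin{equation}\label{2.10}
\sum_{k=1}^\infty\bigg(\frac\rho k-\frac1{\lambda_k}\bigg)=(2-\gamma)\rho+\delta(\Om).
\end{equation}
\end{lemma}

\begin{proof}
Let $p_\Om(t,z,w)$ be the Dirichlet heat kernel and $p(t,z)=(4\pi t)^{-1}e^{-|z|^2/(4t)}$. For measurable $E\subseteq\Om$, let $E^*$ be the disk with center $0$ and area $|E|$. We first recall why
\begin{equation}\label{2.11}
\int_Ep_\Om(t,z,z)\,d^2z\leq\int_{E^*}p_B(t,z,z)\,d^2z,\quad t>0.
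\end{equation}
By the semigroup property and the bound $p_\Om(t,z,w)\leq p(t,z-w)$, the left-hand side is at most
\[
\int_{E\times\Om^{N-1}}\prod_{j=0}^{N-1}p(t/N,z_j-z_{j+1})\,d^2z_0\cdots d^2z_{N-1},\quad z_N=z_0.
\]
By the Brascamp--Lieb--Luttinger inequality \cite{BLL74}, this integral does not decrease when $E$ and $\Om$ are replaced by $E^*$ and $B$. The new integral is $(4\pi t)^{-1}$ times the integral over $z_0\in E^*$ of the probability that a Brownian bridge from $z_0$ to $z_0$ lies in $B$ at all times $jt/N$. As $N=2^l\to\infty$, continuity of paths bounds the limit by $\int_{E^*}p_{(1+\varepsilon)B}(t,z,z)\,d^2z$ for each $\varepsilon>0$. Rescaling and letting $\varepsilon\downarrow0$ gives \eqref{2.11}.

Now $g_\Om=\int_0^\infty p_\Om\,dt$ and $4\pi\int_0^1p(t,z)\,dt=\ln\big(4/|z|^2\big)-\gamma+o(1)$ as $z\to0$. Moreover, $p(t,z-w)-p_\Om(t,z,w)$ is bounded for $t\leq1$ and $w$ near $z\in\Om$, and $p_\Om$ decays exponentially as $t\to\infty$. Hence \eqref{2.7} yields
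\begin{equation}\label{2.12}
\frac{\ln r_\Om(z)}{2\pi}=\frac{\ln4-\gamma}{4\pi}+\int_0^1\bigg(p_\Om(t,z,z)-\frac1{4\pi t}\bigg)dt+\int_1^\infty p_\Om(t,z,z)\,dt.
\end{equation}
The first integrand is nonpositive, and the second is integrable over $(1,\infty)\times\Om$. Since $\ln r_B\in L^1(B)$, Tonelli's theorem and \eqref{2.11} give
\begin{align}
&\int_{E^*}\ln r_B\,d^2z-\int_E\ln r_\Om\,d^2z\notag\\
&\quad=2\pi\int_0^\infty\bigg(\int_{E^*}p_B(t,z,z)\,d^2z-\int_Ep_\Om(t,z,z)\,d^2z\bigg)dt\in[0,\infty].\label{2.13}
\end{align}

$(i)$ The choice $E=\Om$ shows that $\delta(\Om)\geq0$. If $\delta(\Om)=0$, the heat traces of $\Om$ and $B$ agree for all $t>0$, so $\lambda_1(\Om)=\lambda_1(B)$. By the equality case of the Faber--Krahn inequality (see, e.g., \cite{BDV15}), $\Om$ differs from a translate of $B$ by a null set. Being open, $\Om$ is contained in that translate.

$(ii)$ For $\tau\in\bbR$, the choice $E=\{\ln r_\Om>\tau\}$ in \eqref{2.13} yields
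\begin{equation}\label{2.14}
\int_\Om(\ln r_\Om-\tau)_+\,d^2z\leq\int_B(\ln r_B-\tau)_+\,d^2z.
\end{equation}
The inequality in $(ii)$ follows from $r^\alpha=\alpha^2\int_\bbR(\ln r-\tau)_+e^{\alpha\tau}\,d\tau$. If equality holds, then, by continuity, \eqref{2.14} is an equality for every $\tau$. Adding $\tau|\Om|$ to both sides and letting $\tau\to-\infty$ gives $\delta(\Om)=0$.

$(iii)$ Integrating \eqref{2.12} over $\Om$, one finds
\[
\lim_{\varepsilon\downarrow0}\bigg(\sum_{k=1}^\infty\frac{e^{-\varepsilon\lambda_k}}{\lambda_k}+\rho\ln\varepsilon\bigg)=\frac1{2\pi}\int_\Om\ln r_\Om\,d^2z-\rho(\ln4-\gamma).
\]
Furthermore, $\sum_k(\rho/k)e^{-\varepsilon k/\rho}=\rho\ln(\rho/\varepsilon)+o(1)$, and $(2\pi)^{-1}\int_B\ln r_B\,d^2z=\rho\ln(4\rho)-2\rho$ by \eqref{2.8}. Therefore,
\begin{equation}\label{2.15}
\lim_{\varepsilon\downarrow0}\sum_{k=1}^\infty\bigg(\frac\rho k\,e^{-\varepsilon k/\rho}-\frac{e^{-\varepsilon\lambda_k}}{\lambda_k}\bigg)=(2-\gamma)\rho+\delta(\Om).
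\end{equation}
Let $\nu_k>0$ be any sequence with $\nu_k/k\to1/\rho$, and put $y_K(x)=\nu_{\lceil Kx\rceil}/K$. Then $y_K(x)\to x/\rho$, and $y_K(x)\geq cx$ for some $c>0$. By dominated convergence,
\[
\sum_{k=1}^\infty\frac{e^{-\nu_k/K}}{\nu_k}-\sum_{k=1}^K\frac1{\nu_k}=\int_0^1\frac{e^{-y_K(x)}-1}{y_K(x)}\,dx+\int_1^\infty\frac{e^{-y_K(x)}}{y_K(x)}\,dx
\]
tends, as $K\to\infty$, to a finite limit that depends only on $\rho$. This applies to $\nu_k=k/\rho$. It also applies to $\nu_k=\lambda_k$, since Weyl's law holds on every open set of finite measure \cite{Ro72}. Thus \eqref{2.15} implies \eqref{2.10}.
\end{proof}

We claim no novelty for Lemma \ref{l2.6}. The argument for \eqref{2.11} is Luttinger's \cite{Lu73}. For simply connected domains, $(ii)$ is due to Avkhadiev and Salahudinov \cite{AS02}. The analog of $(iii)$ on closed surfaces is well known (see \cite{St05}).

\section{The Trace Formula and the Isoperimetric Inequality for the Krein Laplacian}\label{s3}

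In this section we prove \eqref{1.3} and \eqref{1.5}, together with their analogs for \eqref{2.4}. By \eqref{2.2}, the operators
\begin{equation}\label{3.1}
A=2\dbar,\quad A'=2\partial,\quad AA'=\Delta,
\end{equation}
map $\cW_{s+1}$ isometrically into $\cW_s$. We introduce
\begin{equation}\label{3.2}
\cM_s=\cW_s\ominus A\cW_{s+1}=\{u\in\cW_s\,|\,\partial\Delta^su=0\text{ in }\Om\},\quad s\in\bbN_0,
\end{equation}
and denote by $P_s$ the orthogonal projection of $\cW_s$ onto $\cM_s$. Complex conjugation is antiunitary in $\cW_s$, and it maps $\cM_s$ onto $\cM_s'=\cW_s\ominus A'\cW_{s+1}$.

For $q\in\bbN$, let $Q_q$ be the orthogonal projection of $L^2(\Om)$ onto the closed subspace $A^q\cW_q$. The orthogonal complement of this subspace is
\begin{equation}\label{3.3}
\cN_q=\big\{f\in L^2(\Om)\,\big|\,\partial^qf=0\text{ in }\Om\big\}.
\end{equation}
The area enters our formulas through the next lemma, in which $\bar z$ also stands for the operator of multiplication by $\bar z$.

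\begin{lemma}\label{l3.1}
Assume Hypothesis \ref{h2.1} and let $q\in\bbN$. Then
\begin{equation}\label{3.4}
\|(I-Q_q)\bar zQ_q\|_{\cB_2}^2=q|\Om|/\pi.
\end{equation}
\end{lemma}

\begin{proof}
The space $\cN_q$ is invariant under $\bar z$. Let $Z=\bar z|_{\cN_q}$. Then $Z^*=(I-Q_q)z|_{\cN_q}$, and
\[
[Z^*,Z]=(I-Q_q)\bar zQ_qz|_{\cN_q}\geq0.
\]
Thus $Z$ is hyponormal, and the left-hand side of \eqref{3.4} equals $\tr([Z^*,Z])$.

Suppose first that $\Om$ has a smooth boundary. Clearly $\sigma(Z)\subseteq\big\{\bar z\,\big|\,z\in\ol\Om\big\}$, and the latter set has area $|\Om|$. We claim that $1,z,\dots,z^{q-1}$ are rationally cyclic for $Z$. Let $f\in\cN_q$ be orthogonal to all $\varphi(Z)z^j$, $0\leq j<q$. Then $f$ is orthogonal to $(z-a)^{q-1}/(\bar z-\bar a)$ for every $a\notin\ol\Om$. This means that $u=\cE_q*f$ vanishes outside $\ol\Om$. Since $u\in L^2(\bbR^2)$ and $\dbar^qu=f$, the Fourier transform shows that $u\in H^q(\bbR^2)$. As the boundary is smooth, $u\in H_0^q(\Om)$. Hence $f\in\cN_q^\perp$, so $f=0$, as claimed. Theorem \ref{t2.4}\,$(i)$ now gives the inequality ``$\leq$'' in \eqref{3.4}.

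For general $\Om$, choose smoothly bounded open sets $\Om_j$ increasing to $\Om$, and let $Q^{(j)}$ be the orthogonal projection of $L^2(\Om)$ onto $A^qH_0^q(\Om_j)$. Then $Q^{(j)}\to Q_q$ strongly. The operator $\big(I-Q^{(j)}\big)\bar zQ^{(j)}$ is the operator in \eqref{3.4} for $\Om_j$, extended by zero. Fatou's lemma therefore gives ``$\leq$'' in \eqref{3.4} for $\Om$. In particular, $[Z^*,Z]$ is of trace class.

For the reverse inequality, fix $a\in\Om$. By induction on $q$, each $f\in\cN_q$ has a unique representation
\[
f=\sum_{j=0}^{q-1}(z-a)^jf_j,\quad f_j\text{ antiholomorphic in }\Om.
\]
The $q$ functionals $f\mapsto f_j(a)=\partial^jf(a)/j!$ are continuous and linearly independent on $\cN_q$, and they vanish on $\ran(Z-\bar aI)$. Conversely, if they all vanish at $f$, then each $f_j/(\bar z-\bar a)$ is antiholomorphic in $\Om$, and so $f/(\bar z-\bar a)\in\cN_q$. Since $Z-\bar aI$ is injective, it is Fredholm of index $-q$. Theorem \ref{t2.4}\,$(ii)$ then yields $\pi\tr([Z^*,Z])\geq q|\Om|$.
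\end{proof}

For $q=1$, formula \eqref{3.4} is a known identity for Hankel operators on Bergman spaces; see Arazy, Fisher, Janson, and Peetre \cite{AFJP90}. The self-commutator in that case was related to torsional rigidity by Bell, Ferguson, and Lundberg \cite{BFL14}. We also note that Speciel \cite{Sp26} recently derived bounds for the $\lambda_k$ from a planar trace identity.

\begin{lemma}\label{l3.2}
Assume Hypothesis \ref{h2.1} and let $s\in\bbN_0$. Then
\begin{equation}\label{3.5}
\|P_s\iota_s\|_{\cB_2}^2=\frac\rho{s+1}.
\end{equation}
\end{lemma}

\begin{proof}
Let $q=s+1$ and $u\in\cW_q$. Then $\bar zu\in\cW_q$, and
\[
A^q(\bar zu)=\bar zA^qu+2qA^su.
\]
The isometry $A^s:\cW_s\to L^2(\Om)$ maps $A\cW_q$ onto $\ran(Q_q)$, so $(I-Q_q)A^s=A^sP_s$. Applying $I-Q_q$ to the displayed identity, one obtains
\[
(I-Q_q)\bar zA^qu=-2qA^sP_s\iota_su.
\]
Since $A^q$ maps $\cW_q$ unitarily onto $\ran(Q_q)$, Lemma \ref{l3.1} gives $4q^2\|P_s\iota_s\|_{\cB_2}^2=q|\Om|/\pi$, which is \eqref{3.5}.
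\end{proof}

For $s\in\bbN$ and an orthonormal basis $\{e_j\}$ of $\cM_s$, we define
\begin{equation}\label{3.6}
b_s(\Om)=\sum_{i,j}\big|(A\ol{e_i},e_j)_{s-1}\big|^2\in[0,\infty].
\end{equation}
This is the squared Hilbert--Schmidt norm of a bilinear form, so it does not depend on the basis. For $s=1$ it is the quantity in \eqref{1.3}.

\begin{theorem}\label{t3.3}
Assume Hypothesis \ref{h2.1} and let $s\in\bbN$. Then
\begin{equation}\label{3.7}
\sum_{k=1}^\infty\bigg(\frac1{\Lambda_{s-1,k}}-\frac1{\Lambda_{s,k}}\bigg)=\bigg(\frac1s+\frac1{s+1}\bigg)\frac{|\Om|}{4\pi}+b_s(\Om),
\end{equation}
and all terms of the series are nonnegative. The case $s=1$ is \eqref{1.3}.
\end{theorem}

\begin{proof}
For $u\in\cW_{s+1}$ one has $\|Au\|_s=\|u\|_{s+1}$ and $\|Au\|_{s-1}=\|u\|_s$. Hence $A$ implements a unitary equivalence between $T_s$ and the compression of $T_{s-1}$ to $A\cW_{s+1}$. By Lemma \ref{l2.2}, the terms of the series are nonnegative, and their sum is
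\begin{equation}\label{3.8}
\tr(P_sT_{s-1}P_s)=\sum_j\|e_j\|_{s-1}^2.
\end{equation}
We split each $e_j$ according to the orthogonal decomposition
\begin{equation}\label{3.9}
\cW_{s-1}=\cM_{s-1}\oplus A\cW_s=\cM_{s-1}\oplus A\cM_s'\oplus AA'\cW_{s+1},
\end{equation}
and compute the three contributions to \eqref{3.8}.

The operator $P_{s-1}\iota_{s-1}$ vanishes on $A\cW_{s+1}=\cW_s\ominus\cM_s$, because $A\cW_{s+1}\subset A\cW_s$. So, by Lemma \ref{l3.2}, the first summand in \eqref{3.9} contributes
\[
\sum_j\|P_{s-1}\iota_{s-1}e_j\|_{s-1}^2=\|P_{s-1}\iota_{s-1}\|_{\cB_2}^2=\frac\rho s.
\]
The second summand has the orthonormal basis $\{A\ol{e_i}\}$, and so it contributes $b_s(\Om)$. Finally, for $v\in\cW_{s+1}$ one has $\|AA'v\|_{s-1}=\|v\|_{s+1}$ and
\[
(AA'v,e_j)_{s-1}=(\Delta v,e_j)_{s-1}=-(\iota_sv,e_j)_s=-(v,\iota_s^*e_j)_{s+1}.
\]
Thus the third component of $e_j$ has norm $\|\iota_s^*e_j\|_{s+1}$. By Lemma \ref{l3.2} again, the third summand contributes
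\[
\|\iota_s^*P_s\|_{\cB_2}^2=\|P_s\iota_s\|_{\cB_2}^2=\frac\rho{s+1}.
\]
Adding the three contributions proves \eqref{3.7}.
\end{proof}

\begin{example}\label{e3.4}
Let $\Om=B$ and $s\in\bbN$. We show that
\begin{equation}\label{3.10}
b_s(B)=0.
\end{equation}
Say that $u$ has index $l\in\bbZ$ if $u(e^{i\theta}z)=e^{il\theta}u(z)$ for all $\theta$. Rotations act unitarily in every $\cW_j$ and preserve $\cM_s$. Hence functions of different indices are orthogonal in every $\cW_j$, and we may choose each $e_j$ to have an index $l_j$. An antiholomorphic function in $B$ of positive index vanishes. So if $l_j>0$, then \eqref{3.2} forces $\Delta^se_j=0$ and $\|e_j\|_s=0$, which is impossible. Therefore $l_j\leq0$ for all $j$. But $A\ol{e_i}$ has index $1-l_i\geq1$, so every term in \eqref{3.6} vanishes.
\end{example}

We can now prove the principal result of this section. Put $h_s=\sum_{j=1}^s1/j$.

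\begin{theorem}\label{t3.5}
Assume Hypothesis \ref{h2.1} and let $s\in\bbN$. Then
\begin{equation}\label{3.11}
\sum_{k=1}^\infty\bigg(\frac{|\Om|}{4\pi k}-\frac1{\Lambda_{s,k}}\bigg)=(1+h_s+h_{s+1}-\gamma)\frac{|\Om|}{4\pi}+\delta(\Om)+\sum_{j=1}^sb_j(\Om).
\end{equation}
Consequently,
\begin{equation}\label{3.12}
\sum_{k=1}^\infty\bigg(\frac1{\Lambda_{s,k}(B)}-\frac1{\Lambda_{s,k}(\Om)}\bigg)=\delta(\Om)+\sum_{j=1}^sb_j(\Om)\geq0,
\end{equation}
with equality if and only if $\Om$ is a disk. In particular, the nonzero eigenvalues of the Krein Laplacian satisfy
\begin{equation}\label{3.13}
\sum_{k=1}^\infty\bigg(\frac1k-\frac{4\pi}{|\Om|\Lambda_k}\bigg)\geq\frac72-\gamma,
\end{equation}
with equality if and only if $\Om$ is a disk.
\end{theorem}

\begin{proof}
Add to \eqref{2.10} the identities \eqref{3.7} for the indices $1,\dots,s$. This is legitimate because none of the sums equals $-\infty$. Since
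\[
2+\sum_{j=1}^s\bigg(\frac1j+\frac1{j+1}\bigg)=1+h_s+h_{s+1},
\]
the result is \eqref{3.11}. For $B$ the last two terms of \eqref{3.11} vanish, by \eqref{1.4} and \eqref{3.10}. Subtracting the formula for $B$ from the one for $\Om$ gives the identity in \eqref{3.12}, and Lemma \ref{l2.6}\,$(i)$ gives its sign.

If the sum in \eqref{3.12} is zero, then $\delta(\Om)=0$. By Lemma \ref{l2.6}\,$(i)$, $\Om$ is contained in a translate $D$ of $B$, and Lemma \ref{l2.3} shows that $\Om=D$. The converse is clear. Finally, $1+h_1+h_2=7/2$.
\end{proof}

\begin{remark}\label{r3.6}
Among connected sets with smooth boundary, the disk is already characterized by $b_1(\Om)=0$. Indeed, let $u\in H_0^1(\Om)$ solve $\Delta u=-1$. Then $u\in\cM_1$, and $b_1(\Om)=0$ together with \eqref{3.9} gives $u=c+\Delta w$, with $c$ antiholomorphic and $w\in H_0^2(\Om)$. The function $c$ is the orthogonal projection of $u$ onto $\ker(S^*)$, so it is real, and hence constant. Thus $\Delta^2w=-1$ in $\Om$, while $w=|\nabla w|=0$ and $\Delta w=-c$ on the boundary. By Bennett's theorem \cite{Be86} on this overdetermined problem, $\Om$ is a disk.
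\end{remark}

\begin{remark}\label{r3.7}
$(i)$ P\'olya's inequality for the Krein Laplacian, $|\Om|\Lambda_k\geq4\pi k$, says that every term in \eqref{3.13} is nonnegative. For simply connected $\Om$ it follows from $\Lambda_k\geq\lambda_k$ and the theorem of Tang and Wang \cite{TW26}. For general open sets, a bound with a non-sharp constant can be found in \cite{GLMS14}. Theorem \ref{t3.5} gives the exact minimum of the sum over all bounded open sets, but not the sign of the individual terms.\\
$(ii)$ Payne \cite{Pa55} conjectured that $\Lambda_k\geq\lambda_{k+1}$. Levitin and Polterovich have proved this in the plane for odd $k$, and the case of even $k$ is open; see the account in \cite{BuL26}. The Faber--Krahn and Krahn--Szeg\H{o} inequalities give $\lambda_1^{-1}+\lambda_2^{-1}\leq3|\Om|/(2\pi j_{0,1}^2)$, where $j_{0,1}>2$ is the first positive zero of $J_0$. Hence \eqref{1.3} implies
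\[
\sum_{k=1}^\infty\bigg(\frac1{\lambda_{k+2}}-\frac1{\Lambda_k}\bigg)\geq\frac{3|\Om|}{2\pi}\bigg(\frac14-\frac1{j_{0,1}^2}\bigg)>0.
\]
So Payne's conjecture holds in this summed form, even with a shift by two.
\end{remark}

\section{The Isoperimetric Inequality for Clamped Plates of Arbitrary Order}\label{s4}

We now turn to \eqref{1.2}. For $m\geq2$, point evaluations are continuous on $\cW_m$, and the Dirichlet Green's function $G_{m,\Om}$ of $(-\Delta)^m$ is the reproducing kernel of $\cW_m$. Thus, if $\{u_k\}$ is an orthonormal basis of $\cW_m$ consisting of eigenfunctions of \eqref{1.2}, then
\begin{equation}\label{4.1}
G_{m,\Om}(a,a)=\sum_{k=1}^\infty|u_k(a)|^2=\sup\big\{|u(a)|^2\,\big|\,u\in C_0^\infty(\Om),\ \|u\|_m\leq1\big\}.
\end{equation}
Since $\|u_k\|_0^2=1/\Gamma_{m,k}$, monotone convergence gives
\begin{equation}\label{4.2}
\sum_{k=1}^\infty\frac1{\Gamma_{m,k}}=\int_\Om G_{m,\Om}(a,a)\,d^2a.
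\end{equation}
For $m=2$, the number $G_{2,\Om}(a,a)$ is the deflection at $a$ of a clamped plate under a unit point load at $a$. We abbreviate
\begin{equation}\label{4.3}
c_m=\frac1{4^m\pi((m-1)!)^2(m-1)}.
\end{equation}

\begin{theorem}\label{t4.1}
Assume Hypothesis \ref{h2.1} and let $m\geq2$. Then
\begin{equation}\label{4.4}
G_{m,\Om}(a,a)\leq c_m\,r_\Om(a)^{2m-2},\quad a\in\Om,
\end{equation}
and for a disk equality holds at every point. Moreover,
\begin{equation}\label{4.5}
\sum_{k=1}^\infty\frac1{\Gamma_{m,k}(\Om)}\leq\frac1{((m-1)!)^2(m-1)(2m-1)}\bigg(\frac{|\Om|}{4\pi}\bigg)^m,
\end{equation}
with equality if and only if $\Om$ is a disk. In particular, $\tr\big((S^*S)^{-1}\big)\leq|\Om|^2/(48\pi^2)$.
\end{theorem}

\begin{proof}
Fix $a\in\Om$, and let $f$ be given by Theorem \ref{t2.5} with $p=m-2$. Then $F=f/(z-a)^{m-2}$ is holomorphic in $\Om$, and $F(a)=1$. For $u\in C_0^\infty(\Om)$ one has $Fu\in C_0^\infty(\Om)$ and $\dbar^m(Fu)=F\dbar^mu$. So \eqref{2.1} yields
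\begin{equation}\label{4.6}
u(a)=\int_\Om\cE_m(a-z)F(z)\,\dbar^mu(z)\,d^2z.
\end{equation}
Now $|\cE_m(a-z)F(z)|=|f(z)|/(\pi(m-1)!)$. By the Cauchy--Schwarz inequality, \eqref{2.9}, and \eqref{2.2},
\[
|u(a)|^2\leq\frac1{\pi^2((m-1)!)^2}\cdot\frac{\pi\,r_\Om(a)^{2m-2}}{m-1}\cdot\frac{\|u\|_m^2}{4^m}=c_m\,r_\Om(a)^{2m-2}\|u\|_m^2.
\]
In view of \eqref{4.1}, this proves \eqref{4.4}.

For the unit disk, Boggio's formula \cite[Lemma 2.27]{GGS10} reads
\[
G_m(z,w)=\frac{|z-w|^{2m-2}}{2\pi\,4^{m-1}((m-1)!)^2}\int_1^{|1-z\bar w|/|z-w|}\big(t^2-1\big)^{m-1}\,\frac{dt}t.
\]
Letting $w\to z$ gives $G_m(z,z)=c_m\big(1-|z|^2\big)^{2m-2}$. By \eqref{2.8} and scaling, \eqref{4.4} is therefore an equality in every disk.

Next, \eqref{4.2}, \eqref{4.4}, and Lemma \ref{l2.6}\,$(ii)$ imply
\begin{equation}\label{4.7}
\sum_{k=1}^\infty\frac1{\Gamma_{m,k}(\Om)}\leq c_m\int_\Om r_\Om^{2m-2}\,d^2z\leq c_m\int_Br_B^{2m-2}\,d^2z=\sum_{k=1}^\infty\frac1{\Gamma_{m,k}(B)}.
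\end{equation}
Since $\int_Br_B^{2m-2}\,d^2z=\pi R^{2m}/(2m-1)$ and $R^2/4=|\Om|/(4\pi)$, this is \eqref{4.5}, with equality for disks.

Conversely, equality in \eqref{4.5} forces equality in the second inequality of \eqref{4.7}. By Lemma \ref{l2.6}\,$(i)$ and $(ii)$, $\Om$ is then contained in a translate $D$ of $B$, and Lemma \ref{l2.3} shows that $\Om=D$.
\end{proof}

\begin{corollary}\label{c4.2}
Assume Hypothesis \ref{h2.1} and let $m\geq2$. Then
\begin{equation}\label{4.8}
\Gamma_{m,1}(\Om)>\bigg(1-\frac1{m^2}\bigg)\frac{2m-1}{2m+1}\,\Gamma_{m,1}(B).
\end{equation}
Furthermore,
\begin{equation}\label{4.9}
\|u\|_{L^\infty(\Om)}^2\leq c_m(|\Om|/\pi)^{m-1}\|u\|_m^2,\quad u\in H_0^m(\Om),
\end{equation}
and the constant in \eqref{4.9} is attained when $\Om$ is a disk.
\end{corollary}

\begin{proof}
By scaling we may assume $R=1$. The function $v=\big(1-|z|^2\big)^m$ belongs to $H_0^m(B)$ and satisfies $\dbar^mv=(-1)^mm!\,z^m$. Hence
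\[
\Gamma_{m,1}(B)\leq\frac{\|v\|_m^2}{\|v\|_0^2}=4^m(m!)^2\,\frac{2m+1}{m+1}.
\]
On the other hand, \eqref{4.5} gives $\Gamma_{m,1}(\Om)>4^m((m-1)!)^2(m-1)(2m-1)$. Dividing the two bounds proves \eqref{4.8}.

The choice $\tau=\ln R$ in \eqref{2.14} shows that $r_\Om\leq R$. So \eqref{4.9} follows from \eqref{4.4}, and it is an equality for $\Om=B$ and $u=G_{m,B}(\cdot,0)$.
\end{proof}

For $m=2$, the optimality of the disk in \eqref{4.9} is contained in the work of Bucur and Laugesen \cite{BL26}, and \eqref{4.8} is weaker than Nadirashvili's theorem. The interest of \eqref{4.8} lies in large $m$, where its constant tends to one. By comparison, the bound $\Gamma_{m,1}(\Om)\geq(4\pi/|\Om|)^m/(m+1)$ of Levine and Protter \cite{LP85} falls short of $\Gamma_{m,1}(B)$ by a factor larger than $(m!)^2$.

\begin{remark}\label{r4.3}
Three questions are left open. The first is whether \eqref{4.8} holds, as a non-strict inequality, with constant one for $m\geq3$. The second is whether the disk also maximizes $\sum_k\Lambda_k^{-p}$ and $\sum_k\Gamma_{m,k}^{-p}$ for $p>1$. The third is whether it maximizes the trace of the buckling problem operator associated with the Krein--von Neumann extension of $(-\Delta)^m$, $m\geq2$, which was studied in \cite{Gr83}. In addition, our use of complex analysis confines all results of this paper to the plane.
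\end{remark}

\begin{thebibliography}{99}

\bibitem{AFJP90} J.\ Arazy, S.\ D.\ Fisher, S.\ Janson, and J.\ Peetre, {\it An identity for reproducing kernels in a planar domain and Hilbert--Schmidt Hankel operators}, J. Reine Angew. Math. {\bf 406}, 179--199 (1990).

\bibitem{AB95} M.\ S.\ Ashbaugh and R.\ D.\ Benguria, {\it On Rayleigh's conjecture for the clamped plate and its generalization to three dimensions}, Duke Math. J. {\bf 78}, 1--17 (1995).

\bibitem{AGMST10} M.\ S.\ Ashbaugh, F.\ Gesztesy, M.\ Mitrea, R.\ Shterenberg, and G.\ Teschl, {\it The Krein--von Neumann extension and its connection to an abstract buckling problem}, Math. Nachr. {\bf 283}, 165--179 (2010).

\bibitem{AS02} F.\ G.\ Avkhadiev and R.\ G.\ Salahudinov, {\it Isoperimetric inequalities for conformal moments of plane domains}, J. Inequal. Appl. {\bf 7}, 593--601 (2002).

\bibitem{BF96} C.\ Bandle and M.\ Flucher, {\it Harmonic radius and concentration of energy; hyperbolic radius and Liouville's equations $\Delta U=e^U$ and $\Delta U=U^{(n+2)/(n-2)}$}, SIAM Rev. {\bf 38}, 191--238 (1996).

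\bibitem{BFL14} S.\ R.\ Bell, T.\ Ferguson, and E.\ Lundberg, {\it Self-commutators of Toeplitz operators and isoperimetric inequalities}, Math. Proc. R. Ir. Acad. {\bf 114A}, 115--133 (2014).

\bibitem{Be86} A.\ Bennett, {\it Symmetry in an overdetermined fourth order elliptic boundary value problem}, SIAM J. Math. Anal. {\bf 17}, 1354--1358 (1986).

\bibitem{BS73} C.\ A.\ Berger and B.\ I.\ Shaw, {\it Selfcommutators of multicyclic hyponormal operators are always trace class}, Bull. Amer. Math. Soc. {\bf 79}, 1193--1199 (1973).

\bibitem{Bl13} Z.\ B{\l}ocki, {\it Suita conjecture and the Ohsawa--Takegoshi extension theorem}, Invent. Math. {\bf 193}, 149--158 (2013).

\bibitem{BZ18} Z.\ B{\l}ocki and W.\ Zwonek, {\it One dimensional estimates for the Bergman kernel and logarithmic capacity}, Proc. Amer. Math. Soc. {\bf 146}, 2489--2495 (2018).

\bibitem{BLL74} H.\ J.\ Brascamp, E.\ H.\ Lieb, and J.\ M.\ Luttinger, {\it A general rearrangement inequality for multiple integrals}, J. Funct. Anal. {\bf 17}, 227--237 (1974).

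\bibitem{BDV15} L.\ Brasco, G.\ De Philippis, and B.\ Velichkov, {\it Faber--Krahn inequalities in sharp quantitative form}, Duke Math. J. {\bf 164}, 1777--1831 (2015).

\bibitem{BL26} D.\ Bucur and R.\ S.\ Laugesen, {\it Rayleigh's conjecture for vibrating plates: simpler planar proof and nonlinear extensions}, arXiv:2610.29840.

\bibitem{BuL26} D.\ Buoso and V.\ Lotoreichik, {\it A note on the failure of Payne's inequality on manifolds with boundary}, arXiv:2610.20097.

\bibitem{CP77} R.\ W.\ Carey and J.\ D.\ Pincus, {\it Mosaics, principal functions, and mean motion in von Neumann algebras}, Acta Math. {\bf 138}, 153--218 (1977).

\bibitem{DSZ26} G.\ Dai, Y.\ Sun, and Y.\ Zhang, {\it Proof of the P\'olya--Szeg\H{o} conjecture up to dimension $47$}, arXiv:2611.15243.

\bibitem{GGS10} F.\ Gazzola, H.-C.\ Grunau, and G.\ Sweers, {\it Polyharmonic Boundary Value Problems}, Lecture Notes in Math., Vol.\ 1991, Springer, Berlin, 2010.

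\bibitem{GLMS14} F.\ Gesztesy, A.\ Laptev, M.\ Mitrea, and S.\ Sukhtaiev, {\it A bound for the eigenvalue counting function for higher-order Krein Laplacians on open sets}, arXiv:1403.3731.

\bibitem{Gr83} G.\ Grubb, {\it Spectral asymptotics for the ``soft'' selfadjoint extension of a symmetric elliptic differential operator}, J. Operator Theory {\bf 10}, 9--20 (1983).

\bibitem{HH73} J.\ W.\ Helton and R.\ E.\ Howe, {\it Integral operators: commutators, traces, index and homology}, in Lecture Notes in Math., Vol.\ 345, Springer, Berlin, 1973, pp.\ 141--209.

\bibitem{LP85} H.\ A.\ Levine and M.\ H.\ Protter, {\it Unrestricted lower bounds for eigenvalues for classes of elliptic equations and systems of equations with applications to problems in elasticity}, Math. Methods Appl. Sci. {\bf 7}, 210--222 (1985).

\bibitem{Lu73} J.\ M.\ Luttinger, {\it Generalized isoperimetric inequalities}, J. Math. Phys. {\bf 14}, 586--593 (1973).

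\bibitem{MP89} M.\ Martin and M.\ Putinar, {\it Lectures on Hyponormal Operators}, Operator Theory: Advances and Applications, Vol.\ 39, Birkh\"auser, Basel, 1989.

\bibitem{Na95} N.\ S.\ Nadirashvili, {\it Rayleigh's conjecture on the principal frequency of the clamped plate}, Arch. Rational Mech. Anal. {\bf 129}, 1--10 (1995).

\bibitem{Pa55} L.\ E.\ Payne, {\it Inequalities for eigenvalues of membranes and plates}, J. Rational Mech. Anal. {\bf 4}, 517--529 (1955).

\bibitem{PS51} G.\ P\'olya and G.\ Szeg\H{o}, {\it Isoperimetric Inequalities in Mathematical Physics}, Princeton University Press, Princeton, 1951.

\bibitem{Ro72} G.\ V.\ Rozenblum, {\it On the eigenvalues of the first boundary value problem in unbounded domains}, Math. USSR Sb. {\bf 18}, 235--248 (1972).

\bibitem{Sp26} R.\ Speciel, {\it Planar Dirichlet eigenvalue bounds from a trace identity}, arXiv:2610.05636.

\bibitem{St05} J.\ Steiner, {\it A geometrical mass and its extremal properties for metrics on $S^2$}, Duke Math. J. {\bf 129}, 63--86 (2005).

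\bibitem{TW26} Q.\ Tang and Z.\ Wang, {\it Strict Dirichlet P\'olya inequality for simply connected planar domains}, arXiv:2610.13139.

\bibitem{TZ26} Tang and Zhang, {\it Proof of the planar P\'olya--Szeg\H{o} buckling conjecture}, preprint, 2026.

\end{thebibliography}

\end{document}
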